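\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\K{\mathbb K}\def\F{\mathbb F}\def\G{\mathbb G}
\def\A{\mathbb A}\def\P{\mathbb P}\def\Qb{\overline{\mathbb Q}}
\def\cL{\mathcal L}\def\cA{\mathcal A}\def\GL{\mathrm{GL}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Strong differential transcendence for difference equations of any order:\\ the optimal base field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bostan, Di Vizio and Raschel proved that a non-rational formal solution of a first-order linear difference equation, attached to a parabolic homography, is differentially transcendental over the convergent series. We prove this for the divergent solutions of linear equations of any order, attached to any non-periodic rational map. At a parabolic fixed point with $p$ attracting petals we show more: a solution is either algebraic or differentially transcendental over the field of all series $\sum a_nt^n$ with $|a_n|^{1/n}=o((n/\log n)^{1/p})$. This bound is optimal for every such map. If the map is not conjugate to a polynomial, the same dichotomy holds for nonlinear rational systems. For the homography and arbitrary algebraic difference equations, we show that all differential relations over this large field come from algebraic functions.
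\end{abstract}

\section{Introduction}

A series $f\in\F:=\C((t))$ is \emph{D-transcendental} over a subfield $E$ of $\F$ if $f,f',f'',\dots$ are algebraically independent over $E$, and \emph{D-algebraic} over $E$ otherwise. The classical choice for $E$ is $\K_0:=\C(t)$. As in \cite{BDVR}, we say \emph{strongly D-transcendental} when $E$ is the field $\K:=\C(\{t\})$ of convergent Laurent series. This paper establishes that property for large classes of solutions of difference equations, and determines how much further $E$ can be enlarged.

\subsection*{State of the art}

Klazar \cite{Kl} showed that the ordinary generating function of the Bell numbers is strongly D-transcendental. Bostan, Di Vizio and Raschel turned this into a general statement.

\begin{theorem}[{\cite[Thm.~3]{BDVR}}]\label{thm:BDVR}
Let $R$ be a homography whose only fixed point is $0$, and let $a,b\in\K_0$ be non-zero. Any solution $f\in\F\setminus\K_0$ of $f\circ R=af+b$ is strongly D-transcendental.
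\end{theorem}

They propose an extension to higher order in \cite[\S4]{BDVR}, and conjecture it for explicit families in \cite[\S2.2]{BDVR}. Three other works are close to this question. First, Adamczewski, Dreyfus and Hardouin \cite{ADH} treat linear equations of any order for $R=t/(1+t)$, $qt$ and $t^m$, but over the base field $\K_0$. Second, Di Vizio, Fernandes and Mishna \cite{DFM} allow rational maps $R$ such that $R'(0)$ is zero or a root of unity. They work in order one and over $\K_0$, and prove that a D-algebraic solution satisfies a linear differential equation of order one. Third, Aschenbrenner and Bergweiler \cite{AB} obtain strong D-transcendence for Julia's equation $f\circ R=R'f$, when $R$ is entire and its singular values satisfy a dynamical condition.

\subsection*{Main results}

Let $R\in\C(t)$ be non-constant, with $R(0)=0$, and assume that none of its iterates $R_j$, $j\ge1$, is the identity. Put $\tau f=f\circ R$. We call $f\in\F$
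\begin{itemize}
\item \emph{$\tau$-finite} if it satisfies a linear equation $a_0f+\dots+a_r\tau^rf=b$ over $\K_0$, with $a_r\neq0$;
\item \emph{$\tau$-rational} if $\tau^rf\in\K_0(f,\dots,\tau^{r-1}f)$ for some $r$;
\item \emph{$\tau$-algebraic} if $f,\tau f,\tau^2f,\dots$ are algebraically dependent over $\K_0$.
\end{itemize}
Each property implies the next. The entries of a solution of a rational system $Y\circ R=\Phi(t,Y)$ are $\tau$-rational. Our first result puts no restriction on the order or on the map.

\begin{theorem}\label{thm:all}
A $\tau$-finite series is either convergent or strongly D-transcendental.
\end{theorem}

The map $R$ is \emph{parabolic} if $R'(0)$ is a root of unity, as in Theorem~\ref{thm:BDVR}. Some iterate of $R$ then has the form
\begin{equation}\label{eq:R}
t+ct^{p+1}+O(t^{p+2}),\qquad c\ne0,\quad p\ge1,
\end{equation}
with $p=1$ for a homography. We set
\[
\G_p:=\Bigl\{\sum a_nt^n\in\F\ :\ |a_n|^{1/n}=o\bigl((n/\log n)^{1/p}\bigr)\Bigr\}.
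\]
This field contains $\K$ and all Gevrey series of order less than $1/p$. Let $\A\subset\K$ be the field of series that are algebraic over $\K_0$. We say that the \emph{relations descend} for a set of series if every polynomial relation over $\G_p$ between these series and their derivatives is a $\G_p$-linear combination of relations with coefficients in $\A$. Here is our main theorem.

\begin{theorem}\label{thm:main}
Let $R$ be parabolic.
\begin{enumerate}
\item A $\tau$-finite series is either algebraic or D-transcendental over $\G_p$. If $R$ is a homography, ``algebraic'' can be replaced by ``rational''.
\item The relations descend for the set of all $\tau$-finite series.
\item If $R$ is not conjugate to a polynomial, both assertions hold for $\tau$-rational series.
\item For every parabolic $R$, assertion 1 becomes false if $o$ is replaced by $O$ in the definition of $\G_p$.
\end{enumerate}
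\end{theorem}

Irrational algebraic solutions do occur, as noted in \cite{DFM}: take $f=\sqrt{1+t}$ and $R=(1+t)(1+t^2)^2-1$.

The authors of \cite{BDVR} observe that ordinary and strong D-transcendence agree for their equations. This turns out to be true for every difference equation attached to the homography, even a nonlinear and implicit one.

\begin{theorem}\label{thm:homog}
Let $R$ be a parabolic homography. The relations descend for the set of all $\tau$-algebraic series. In particular, such a series is D-transcendental over $\G_1$ as soon as it is D-transcendental over $\K_0$, and it lies in $\G_1$ only if it is algebraic.
\end{theorem}

The analytic core of Theorems~\ref{thm:main} and~\ref{thm:homog} is the following local result.

\begin{theorem}\label{thm:gap}
Let $R$ be any convergent series of the form \eqref{eq:R}. If $f\in\G_p$ and $f,\tau f,\tau^2f,\dots$ are algebraically dependent over $\K$, then $f$ converges.
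\end{theorem}

The Bell numbers satisfy $B_n^{1/n}\sim n/(e\log n)$. So, up to a geometric factor, no divergent solution of a difference equation for $t/(1+t)$ has smaller growth than Klazar's example. This scale corresponds to the ``level $1^+$'' of the summation theory of difference equations \cite{BF,Im}, which is the closest earlier work to Theorem~\ref{thm:gap}. Our proof does not use that theory.

One would like Theorem~\ref{thm:main} for all $\tau$-algebraic series and all parabolic maps. We do not prove this. In degree at least two we leave out implicit equations, and nonlinear equations for polynomial maps. For the homography and nonlinear equations, Theorem~\ref{thm:homog} only reduces the question to the base field $\K_0$.

\subsection*{Content of the paper}

Section~\ref{sec:setting} contains the setting, examples, and the proof of optimality. Theorem~\ref{thm:gap} is proved in Section~\ref{sec:gap}. In Section~\ref{sec:global} we show that solutions defined on a large enough sector are algebraic. Section~\ref{sec:DA} produces such solutions from a differential equation, by means of the Hermite--Lindemann theorem. The pieces are assembled in Section~\ref{sec:main}. We use neither difference Galois theory nor the results of \cite{ADH}.

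\section{Parabolic difference equations: setting and examples}\label{sec:setting}

\subsection{Closure properties}

A series is $\tau$-finite if and only if it lies in a $\tau$-stable $\K_0$-subspace of $\F$ of finite dimension. It is $\tau$-rational (resp.\ $\tau$-algebraic) if and only if it lies in a $\tau$-stable extension of $\K_0$ that is finitely generated (resp.\ of finite transcendence degree). Hence each class is a $\K_0$-algebra, and is unchanged when $R$ is replaced by an iterate. Each class is also stable under $d/dt$, because $\tau(g')=(\tau g)'/R'$. For the third class one uses that a field and the derivatives of a transcendence basis generate all derivatives of that field.

\emph{Except in \S\ref{ss:nonpar} and in the proof of Theorem~\ref{thm:all}, we assume that $R$ itself has the form \eqref{eq:R}.} Then $\tau$ is an automorphism of $\A$, $\K$ and $\F$.

\subsection{Petals}\label{ss:petals}

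We recall some classical facts; see \cite[\S10]{Mi} and \cite[\S II.5]{CG}. A direction is \emph{attracting} if $ct^p<0$ on it, and \emph{repelling} if $ct^p>0$. These directions alternate at angles $\pi/p$. On a small sector of opening less than $2\pi/p$ centered on one of them, there is a conformal \emph{Fatou coordinate} $x$ with
\[
x\circ R=x+1,\qquad x\sim-1/(pct^p).
\]
For rational $R$, each attracting direction has an \emph{immediate basin} $B\subset\P^1\setminus\{0\}$. It is open and connected, $R(B)=B$, and $R_N\to0$ locally uniformly on $B$, tangentially to that direction. It contains a non-empty open set on which all the $R_N$ are injective. If $\deg R\ge2$, it contains a critical point of $R$.

A parabolic homography is conjugate to the polynomial $x+1$. If $\deg R\ge2$ and an iterate of $R$ has a totally ramified fixed point, then $R$ is conjugate to a polynomial or to $z^{-d}$ \cite[\S4]{Mi}. The latter map has no parabolic point. So the hypothesis of Theorem~\ref{thm:main}(3) passes to iterates.

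A function on a sector is \emph{moderate} (resp.\ \emph{flat}) if it is $O(|t|^a)$ on closed subsectors for some (resp.\ every) real $a$.

\subsection{The field $\G_p$}

Let $w_n=(n/\log n)^{1/p}$, which increases for $n\ge3$. For $g=\sum a_nt^n\in\C[[t]]$, put $\|g\|_{N,r}=\sum_{n\le N}|a_n|r^n$.

\begin{lemma}\label{lem:field}
A series $g\in\C[[t]]$ lies in $\G_p$ if and only if $\|g\|_{N,\kappa/w_N}$ is bounded in $N$ for every $\kappa>0$. In that case this quantity tends to $|a_0|$. The set $\G_p$ is a differential field, and $\tau$ is an automorphism of it.
\end{lemma}

\begin{proof}
If $g\in\G_p$, the $n$-th term of the sum is $O(2^{-n})$ uniformly in $N$, and dominated convergence applies. Conversely, boundedness of the last term gives $\limsup|a_N|^{1/N}/w_N\le1/\kappa$. Since $w_{n+1}^{n+1}\le C^nw_n^n$, the set $\G_p$ is stable under $d/dt$ and under multiplication by $t^{\pm1}$. The seminorms are submultiplicative. This gives stability under products, and shows that $(1-g)^{-1}\in\G_p$ when $g\in\G_p$ and $g(0)=0$. Finally, $\|\tau^{\pm1}g\|_{N,r}\le\|g\|_{N,2r}$ for small $r$.
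\end{proof}

\subsection{Optimality and examples}

The next statement proves Theorem~\ref{thm:main}(4).

\begin{proposition}\label{prop:sharp}
Let $\beta$ be a point of an immediate basin $B$, outside the grand orbit of $\infty$. The solution $f=\sum a_nt^n$ of $f=(t-\beta)^{-1}+t\,\tau f$ is not algebraic, and $|a_n|^{1/n}=O(w_n)$.
\end{proposition}

\begin{proof}
We have $f=\sum_{k\ge0}g_k$, where $g_k=R_0\cdots R_{k-1}/(R_k-\beta)$ and $R_0=t$. Near $0$ we have $|R(t)|\le|t|(1+C|t|^p)$. So, for a small $\epsilon$ and $r_k=\epsilon(k+1)^{-1/p}$, we get $|R_j(t)|\le2r_k$ when $|t|\le r_k$ and $j\le k$. By Cauchy's inequality, the coefficient of $t^n$ in $g_k$ is $O(C_1^n(k+1)^{(n-k)/p})$, and it vanishes for $k>n$.

For large $n$ we have $(k+1)^{n-k}\le(n/\log n)^n$. Indeed, write $k+1=un/\log n$. The case $u\le1$ is clear. If $u>1$, then $k\log(k+1)\ge un/2$, and $ue^{-u/2}<1$. This proves the bound on $a_n$.

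The series $\sum g_k$ converges on $B$ to a meromorphic function. At each of the infinitely many iterated preimages of $\beta$ in $B$, exactly one term has a pole. If $f$ were algebraic, it would converge, and iterating the equation would identify it with this sum near the attracting direction. But an algebraic function has finitely many poles.
\end{proof}

\begin{corollary}
The following series are D-transcendental over the indicated fields.
\begin{enumerate}
\item Over $\G_1$: the ordinary generating functions of the generalized Bernoulli, Euler and Carlitz polynomials of \cite[\S2.2]{BDVR}, for every integer order $\alpha\ge1$ and every $x\in\C$ (with $\lambda\ne0,1$ in the last case).
\item Over $\G_{m-2}$, for $m\ge4$: the solution of $S_m(t)=1+\frac{t}{1+t}S_m\bigl(\frac{t}{1+t^{m-2}}\bigr)$, which arises from permutations avoiding a consecutive pattern.
\end{enumerate}
\end{corollary}

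\begin{proof}
The series in 1 are $\tau$-finite for $R=t/(1+t)$ by \cite{BDVR}. They diverge, since the corresponding exponential generating functions, such as $(t/(e^t-1))^\alpha e^{xt}$, have poles. The series $S_m$ is not D-finite \cite{BCG}, hence not algebraic. Now apply Theorem~\ref{thm:main}.
\end{proof}

Assertion 1 contains the conjecture of \cite[\S2.2]{BDVR}. Assertion 2 was obtained over $\K_0$ in \cite{DFM}.

\section{A gap in the growth of formal solutions}\label{sec:gap}

To prove Theorem~\ref{thm:gap}, we construct a true solution on each petal, extremely close to a truncation of $f$. We then show that adjacent solutions coincide. We begin with the linear tool needed for the second step.

\subsection{A vanishing lemma}

Here $\tau$ is the shift $x\mapsto x+1$. Put
\[
s(x)=\Re x+2|\Im x|,\qquad\Sigma_\rho=\{x:\ |\arg x|<3\pi/4,\ s(x)>\rho\}.
\]
The set $\Sigma_\rho$ is stable under the shift. On it, $s(x)\asymp|x|$ and $s(x+1)=s(x)+1$. We increase $\rho$ whenever necessary. A function is \emph{negligible} if it is $O(e^{-C|x|\log|x|})$ for every $C$.

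Consider $\cL=\sum_{j=0}^rb_j\tau^j$, with $r\ge1$ and $b_j$ holomorphic on $\Sigma_\rho$. We call $\cL$ \emph{admissible} if there is a concave function $\mu$ on $\{0,\dots,r\}$ such that $b_j=O(|x|^{\mu(j)})$ for all $j$, and $|b_j|\asymp|x|^{\mu(j)}$ at the vertices of the graph of $\mu$, endpoints included. We call $\cL$ \emph{pure} if
\[
\cL=T^m+\beta_{m-1}T^{m-1}+\dots+\beta_0,\qquad T=x^d\tau,\quad d\in\mathbb R,
\]
where the $\beta_k$ and $1/\beta_0$ are holomorphic and bounded.

\begin{lemma}\label{lem:factor}
An admissible operator can be written as $\gamma\cL_\ell\cdots\cL_1$, where the $\cL_\nu$ are pure and $|\gamma|\asymp|x|^a$ for some real $a$.
\end{lemma}

\begin{proof}
Let $[0,m]$ be the first edge of the graph of $\mu$, and let $d$ be its slope. Rewrite $x^{-\mu(0)}\cL$ as $\sum b_jT^j$ with $T=x^d\tau$. With this new notation, $\mu=0$ on $[0,m]$ and $\mu$ decreases strictly on $[m,r]$. If $m=r$, we divide by $b_r$ and are done.

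Otherwise we look for a factorization $\bigl(\sum_{j=0}^{r-m}\alpha_jT^j\bigr)\bigl(\sum_{k=0}^m\beta_kT^k\bigr)$ with $\beta_m=1$. Since $Tg=\tau(g)T$, the equations are $b_k=\sum_j\alpha_j\tau^j(\beta_{k-j})$. By descending induction, those with $k\ge m$ give $\alpha_{r-m}=b_r$ and $\alpha_j=b_{m+j}+\theta_j$ for $j<r-m$. Here $\theta_j$ is a polynomial in forward shifts of the $\beta_k$, with coefficients $O(|x|^{\mu(m+j+1)})$. The remaining equations become
\[
\beta_k=b_k/b_m+\Theta_k\qquad(0\le k<m),
\]
where $\Theta_k$ is a polynomial in the $\beta_i$ and their forward shifts, whose coefficients tend to $0$ at infinity. For large $\rho$, the right-hand side defines a contraction of the unit ball centered at $(b_k/b_m)_k$ in $H^\infty(\Sigma_\rho)^m$. Its fixed point satisfies $\beta_0=b_0/b_m+o(1)$, so the right factor is pure. The left factor is admissible for $\mu(m+\cdot)$, and we conclude by induction.
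\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\cL=\sum_{j=0}^r b_j\tau^j$ be admissible. Let $\delta$ be holomorphic and negligible near infinity in the sector $|\arg(-ix)|<\pi/5$. If $\sum(b_j+\epsilon_j)\tau^j\delta=0$ with negligible $\epsilon_j$, then $\delta=0$.
\end{lemma}

\begin{proof}
We work on $\Omega=\{|\arg(-ix)|\le\pi/8,\ \Im x\ge y_0\}$, with $y_0$ large.

\emph{Step 1: reduction to a bounded system.} Factor $\cL$ as in Lemma~\ref{lem:factor}, where $\cL_\nu$ has order $m_\nu$ in $T_\nu=x^{d_\nu}\tau$. Put $\eta_1=\delta$ and $\eta_{\nu+1}=\cL_\nu\eta_\nu$. Let $Z_\nu$ be the column with entries $T_\nu^k\eta_\nu$, for $0\le k<m_\nu$. Then
\[
x^{d_\nu}Z_\nu(x+1)=C_\nu(x)Z_\nu(x)+(0,\dots,0,\eta_{\nu+1}(x))^{\mathsf T},
\]
where $C_\nu$ is a companion matrix and $C_\nu^{\pm1}$ is bounded. The vector $Z=(Z_1,\dots,Z_\ell)$ is obtained from $(\delta,\dots,\tau^{r-1}\delta)$ by a triangular matrix that has polynomial growth, as does its inverse. The equation bounds $|\tau^r\delta|$ by $|x|^{O(1)}\|Z\|$. Therefore $|\eta_{\ell+1}|\le\epsilon\|Z\|$ with $\epsilon$ negligible.

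Let $H(x)=z\log z$, where $z=-ix$. On $\Omega$ we have
\begin{equation}\label{eq:H}
\Re H(x)\ge\tfrac12|x|\log|x|,\qquad\Re H(x+1)-\Re H(x)=\arg z+o(1).
\end{equation}
Put $H_\nu=d_\nu x\log x+\nu AH$, with the constant $A$ so large that $\Re(H_\nu-H_{\nu+1})\to-\infty$. Put $W_\nu=e^{H_\nu}Z_\nu$ and $W=(W_1,\dots,W_\ell)$. This vector is holomorphic and negligible. We have $|e^{H_\nu(x+1)-H_\nu(x)}|\asymp|x|^{d_\nu}$. Moreover $e^{H_\nu}\eta_{\nu+1}=o(\|W\|)$: for $\nu<\ell$ this follows from the choice of $A$, and for $\nu=\ell$ from the negligibility of $\epsilon$. Hence there is $\kappa>0$ such that, whenever $x$ and $x+1$ lie in $\Omega$,
\begin{equation}\label{eq:W}
\kappa\|W(x)\|\le\|W(x+1)\|\le\kappa^{-1}\|W(x)\|.
\end{equation}

\emph{Step 2: the maximum principle.} Choose $A'$ with $\kappa e^{A'\pi/16}\ge2$. For $\lambda>0$, the function
\[
U_\lambda(x)=\bigl\|W(x)e^{A'H(x)-i\lambda x}\bigr\|
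\]
is subharmonic and tends to $0$ at infinity. So it attains its maximum on $\partial\Omega$. The factor $|e^{-i\lambda x}|$ is invariant under the shift. By \eqref{eq:H} and \eqref{eq:W}, we therefore have $U_\lambda(x-1)\ge2U_\lambda(x)$ on the right slanted side of $\Omega$, and $U_\lambda(x+1)\ge2U_\lambda(x)$ on the left one. Thus the maximum is attained on the bottom segment. This gives $\|We^{A'H}\|\le Ce^{-\lambda(\Im x-y_0)}$ on $\Omega$, with $C$ independent of $\lambda$. Letting $\lambda\to\infty$, we obtain $W=0$, hence $\delta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}

After subtracting its polar part, we may assume that $f=\sum a_nt^n\in\C[[t]]$. Choose a non-zero polynomial $P$ over $\K$, of least total degree, such that $P[f]:=P(f,\tau f,\dots,\tau^rf)=0$. After applying a power of $\tau^{-1}$, we may assume that the first and last variables both occur. We may also assume that the coefficients of $P$ are holomorphic at $0$. By minimality, $\hat b_j:=(\partial_jP)[f]$ is non-zero for $j=0$ and $j=r$. If $r=0$, then $f$ is algebraic over $\K$ and converges by Puiseux's theorem. So let $r\ge1$.

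\emph{Step 1: an approximate solution.} Let $f_N=\sum_{n\le N}a_nt^n$, and set
\[
N(t)=\lceil|t|^{-p}\log(1/|t|)\rceil,\qquad\phi(t)=f_{N(t)}(t).
\]
Then $w_{N(t)}\asymp1/|t|$. In any Fatou coordinate, ``negligible'' means $O(e^{-CN(t)})$ for every $C$. The function $\phi$ is not continuous, but it has three useful properties.
\begin{enumerate}
\item[(i)] For each $K\ge1$, the difference $f_n(t)-\phi(t)$ is negligible, uniformly for $N(t)/K\le n\le KN(t)$. Indeed, $|a_n|^{1/n}|t|=o(1)$ in this range.
\item[(ii)] The function $\phi$ has asymptotic expansion $f$. To see this, apply Lemma~\ref{lem:field} to $t^{-m-1}(f-f_m)$.
\item[(iii)] The function $P[\phi]$ is negligible. Indeed, by Lemma~\ref{lem:field}, $P[f_N]$ is bounded on $|t|\le\kappa/w_N$ by a constant $C_\kappa$, for all large $N$. It vanishes at $0$ to order greater than $N$, so $|P[f_N](t)|\le C_\kappa(w_N|t|/\kappa)^N$ there. Take $N=N(t)$, recall that $\kappa$ is arbitrary, and use (i).
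\end{enumerate}

\emph{Step 2: a true solution on each petal.} Work on $\Sigma_\rho$, in an attracting Fatou coordinate. Let $\Lambda=s\log s$, so that $\Lambda(x+j)\ge\Lambda(x)+\log s(x)$ for $j\ge1$. Let $\beta$ be the leading monomial of $\hat b_0$, and choose $M$ with $1/\beta=O(|x|^M)$. For $C>M$, consider the complete metric space of all functions $y$ on $\Sigma_\rho$ with $|y-\phi|\le e^{-C\Lambda}$, with distance $\sup e^{C\Lambda}|y-\tilde y|$.

On this space, $(\partial_jP)[y]$ is uniformly asymptotic to $\hat b_j$, by (ii). Hence $\mathcal N(y)=y-P[y]/\beta$ has Lipschitz constant $o(1)+O(\rho^{M-C})$ as $\rho\to\infty$. By (iii), it moves $\phi$ by $o(1)$. So for large $\rho$ it has a unique fixed point $F$, and $P[F]=0$. The fixed points for different values of $C$ agree near infinity, by uniqueness. Therefore $F-\phi$ is negligible.

The function $F$ is holomorphic. Indeed, take a small disc $\Delta\subset\Sigma_\rho$. The map $\mathcal N$ also contracts on functions defined on the disjoint union of the discs $\Delta+k$, $k\ge0$. Start its iteration from the function equal to $f_{N_k}$ on $\Delta+k$, where $N_k$ is the value of $N(t)$ at the center. For large $\rho$, this function belongs to our space by (i). All its iterates are holomorphic, and they converge uniformly to $F$.

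The same construction applies to $R^{-1}$ and to the equation $\tau^{-r}(P[f])=0$, because $\hat b_r\ne0$. It gives a holomorphic solution $\tilde F$ around each repelling direction, with $\tilde F-\phi$ negligible.

\emph{Step 3: gluing.} Let $F$ and $\tilde F$ belong to adjacent directions. In the attracting coordinate, $\delta=\tilde F-F$ is holomorphic and negligible in one of the sectors $|\arg(\mp ix)|<\pi/5$. By the symmetry $x\mapsto\bar x$, it suffices to treat the upper one. Taylor's formula for $P[F+\delta]-P[F]=0$ gives
\[
\sum_j(b_j+\epsilon_j)\tau^j\delta=0,\qquad b_j=(\partial_jP)[F],
\]
with negligible $\epsilon_j$. Each $b_j$ is holomorphic on $\Sigma_\rho$ and asymptotic to $\hat b_j$. So it is either flat or comparable in modulus to a power of $|x|$, and the latter holds for $j=0$ and $j=r$. Thus $\sum b_j\tau^j$ is admissible, and $\delta=0$ by Lemma~\ref{lem:vanish}.

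The $2p$ solutions therefore glue to a bounded holomorphic function on a punctured disc. Its Taylor series is $f$. \qed

\section{From local solutions to algebraic functions}\label{sec:global}

From now on $R$ is rational. We call a sector with vertex $0$ \emph{large} if it is open and contains an attracting direction and an adjacent repelling one. Equations on a sector are understood near $0$ on closed subsectors.

\subsection{Solutions on a large sector}

The Riemann surface argument below is adapted from the work of Inou \cite{In} and of Buff and Epstein \cite{BE} on local conjugacies.

\begin{proposition}\label{prop:global}
Let $Y=(y_1,\dots,y_n)$ be meromorphic on a large sector $V$. Suppose that $Y\circ R=\Phi(t,Y)$, where $\Phi$ is rational and its denominators do not vanish identically along $Y$. Then $Y$ is algebraic over $\K_0$ in each of the following cases:
\begin{enumerate}
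\item[(a)] $R$ is not conjugate to a polynomial;
\item[(b)] $\deg R\ge2$, and the equation reads $(1:Y\circ R)=A\cdot(1:Y)$ in $\P^n$, with $A\in\GL_{n+1}(\K_0)$;
\item[(c)] $R$ is a homography, $Y$ is holomorphic and moderate, and $Y\circ R=AY$ with $A\in\GL_n(\K_0)$.
\end{enumerate}
In case (c), $Y$ is rational.
\end{proposition}

\begin{proof}[Proof of (c)]
In the coordinate $x=-1/(ct)$, the sector $V$ contains both real directions. The formula $Y(x)=A(x-1)\cdots A(x-N)Y(x-N)$, for large $N$, extends $Y$ meromorphically to $\C$. Its poles lie in a horizontal strip and outside $V$, so they are finite in number. For large $x$ outside $V$ we can take $N=O(|x|)$, which gives $\|Y(x)\|\le e^{O(|x|\log|x|)}$. Near infinity, the complement of $V$ lies in a sector of opening less than $\pi$, on whose sides $Y$ has polynomial growth. By the Phragm\'en--Lindel\"of theorem, $Y$ has polynomial growth at infinity. So it is rational.
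\end{proof}

\begin{proof}[Proof of (a) and (b)]
\emph{Step 1: a Riemann surface with a self-map.} Let $S$ be the Riemann surface of the complete meromorphic continuation of $Y$, algebraic branch points included. Its points are germs of curves in $\P^1\times(\P^1)^n$. It carries a projection $\varpi:S\to\P^1$, meromorphic functions that we still call $Y$, and a section $\iota:V\to S$ of $\varpi$.

The holomorphic map $(R\circ\varpi,\Phi(\varpi,Y))$ on $S$ sends an open set into the graph of $Y$ over $V$. By completeness of $S$, it lifts to a holomorphic map $h:S\to S$. We have
\[
\varpi\circ h=R\circ\varpi,\qquad Y\circ h=\Phi(\varpi,Y),
\]
and $h\circ\iota=\iota\circ R$ on a slightly smaller large sector.

Let $\psi$ be the inverse of the repelling Fatou coordinate, on a narrow sector around the negative real axis. Then $\Psi=\iota\circ\psi$ satisfies $\Psi(x+1)=h(\Psi(x))$. This relation extends $\Psi$ to a non-constant holomorphic map $\C\to S$. So $S$ is not hyperbolic. If $S$ is compact, then $Y$ is algebraic. We may therefore assume that $S=\P^1\setminus E$, where $E$ has one or two points.

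\emph{Step 2: the map $h$ is rational, of degree at least two.} The field $\mathcal F=\C(\varpi,Y)$ is finitely generated and contains $h^*\mathcal F$. So $e=[\mathcal F:h^*\mathcal F]$ is finite. Let $s$ be a non-critical value of $h$. Each local inverse of $h$ at $s$ embeds $\mathcal F$ in the field of meromorphic germs at $s$. These embeddings agree on $h^*\mathcal F$. They are distinct, because a point of $S$ is determined by its germ of curve. So $s$ has at most $e$ preimages. By Picard's theorem $h$ is rational, and $h^{-1}(E)=E$.

Suppose that $\deg h=1$, and let $B$ be the immediate basin of the attracting direction in $V$. The formula $\iota_B=h^{-N}\circ\iota\circ R_N$, with $N$ locally large, defines a holomorphic map $B\to S$. It agrees with $\iota$ near the attracting direction, so $\varpi\circ\iota_B=\mathrm{id}$ on $B$. Then $h\circ\iota_B=\iota_B\circ R$ shows that $R$ is injective on $B$. This is impossible, since $B$ contains a critical point.

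\emph{Step 3: the map $\varpi$ is rational.} Replace $R$ and $h$ by their second iterates, and let $m=\deg h$. Near a point of $E$, B\"ottcher's theorem gives a coordinate $z$ in which $h(z)=z^m$. For $\zeta_N=e^{2\pi i/m^N}$ we get
\[
R_N(\varpi(\zeta_Nz))=\varpi(z^{m^N})=R_N(\varpi(z)).
\]
Let $O$ be a non-empty open set on which all the $R_N$ are injective. If $\varpi(z)\in O$, then $\varpi(\zeta_Nz)=\varpi(z)$ for all large $N$, and $\varpi$ is constant. So $\varpi$ omits $O$ near the puncture, and has no essential singularity there. Thus $\varpi$ is rational.

Now compare global and local degrees in $\varpi\circ h=R\circ\varpi$. We find that $\deg R=m$, and that $\varpi(E)$ consists of totally ramified fixed points of $R$. In case (a) this is a contradiction, by \S\ref{ss:petals}.

\emph{Step 4: case (b).} On a small punctured disc in the coordinate $z$, lift $(1:Y)$ to a holomorphic vector $W$ without zeros. Then $W(z^m)=u(z)A(\varpi(z))W(z)$, where $u$ is holomorphic and has no zeros. Let $M(\sigma)$ be the mean of $\log\|W\|$ on $|z|=e^{-\sigma}$. The mean of $\log|u|$ is affine in $\sigma$, and $A\circ\varpi$ has at most a pole at $z=0$. So $M(m\sigma)\le M(\sigma)+C\sigma$ for large $\sigma$, whence $M(\sigma)\le C'\sigma$.

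By Jensen's formula, a non-zero $\C$-linear combination of the entries of $W$ has finitely many zeros near $z=0$. So each non-constant $y_i$ takes every value finitely often there. By Picard's theorem it is meromorphic at the puncture. Hence $Y$ and $\varpi$ are both rational functions on $S$, and $Y$ is algebraic over $\K_0$.
\end{proof}

\subsection{Convergent solutions for the homography}

\begin{proposition}\label{prop:homog}
If $R$ is a homography, every convergent $\tau$-algebraic series $f$ is algebraic.
\end{proposition}

\begin{proof}
Use the coordinate $x=-1/(ct)$. Let $k\subset\C$ be a countable field over which $f$ satisfies a difference equation. For large $r$, all the $\tau^jf$ with $j\ge0$ are algebraic over $k(x,y)$, where $y=(f,\dots,\tau^rf)$. For every $N\ge0$, the field $k(x,\tau^Ny)$ has the same transcendence degree as $k(x,y)$, hence the same algebraic closure $\mathcal F$.

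The tuple $y$ is meromorphic on some $U=\{|x|>\rho\}\cup\{\infty\}$. So $\tau^Ny$ is meromorphic on the disc $D_N=\{|x|<N-\rho\}$. Fix $N_0>2\rho$, and consider only $N\ge N_0$. Let $Z$ be the countable set of zeros and poles of the non-zero elements of $k(x,y)$ in $U$, and of $k(x,\tau^Ny)$ in $D_N$. Choose $x_0\in(U\cap D_{N_0})\setminus Z$, and realize $\mathcal F$ as a field of germs at $x_0$.

Analytic continuation along the loops in $D_N\setminus Z$ defines a group $\Gamma_N$ of automorphisms of $\mathcal F$. It fixes $k(x,\tau^Ny)$, so it has finite orbits. Let $\Gamma=\bigcup\Gamma_N$, and let $\Gamma_y$ be the stabilizer of $y$ in $\Gamma$. This subgroup has finite orbits too, and it contains the automorphisms given by loops in $U$. The set $(U\cap D_{N_0})\setminus Z$ is path-connected, so every loop splits into loops in $U$ and loops in $D_{N_0}$. Therefore $\Gamma_y$ and $\Gamma_{N_0}$ generate $\Gamma$.

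We finish with an argument familiar from the theory of totally disconnected groups. The finite set $\Gamma_y\Gamma_{N_0}y$ lies in $\Gamma_Ny$ for some $N$. This means that $\Gamma_y\Gamma_{N_0}\subset\Gamma_N\Gamma_y$. So $\Gamma_N\Gamma_y$ is stable under right multiplication by both $\Gamma_y$ and $\Gamma_{N_0}$, and equals $\Gamma$. In particular, the orbit $\Gamma f=\Gamma_Nf$ is finite.

The elementary symmetric functions of this orbit are single-valued. They are algebraic over the meromorphic functions on $U$, and over those on each $D_N$. So they are meromorphic on $\P^1$, hence rational.
\end{proof}

\section{Differentially algebraic solutions}\label{sec:DA}

\subsection{The parabolic case}

We recall two classical results. Directions are taken on the universal cover of the circle. Let $\cA$ be the sheaf of holomorphic functions on sectors that have an asymptotic expansion in $\C[[t]]$. Let $\cA^{\le-k}$ be the ideal of those that are $O(e^{-\epsilon|t|^{-k}})$ for some $\epsilon>0$, and put $\cA^{\le-\infty}=0$.

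\smallskip
\noindent\textbf{Multisummability} (\cite{Br,RS}, in the language of \cite{MR}). \emph{Let $f\in\C[[t]]$ be D-algebraic over $\K$. There are levels $0<k_1<\dots<k_l<k_{l+1}=\infty$ and a discrete set of singular directions with the following property. Let $I_1\supset\dots\supset I_l$ be closed intervals of lengths $\pi/k_j$, with non-singular midpoints. Then there is a chain $F_0,\dots,F_l$, each term lifting the previous one, where $F_0$ is a section of $\cA/\cA^{\le-k_1}$ on the whole circle with expansion $f$, and $F_j$ is a section of $\cA/\cA^{\le-k_{j+1}}$ on $I_j$.}

By the Ramis--Sibuya theorem and the relative Watson lemma \cite{MR}, any such chain $F_0,\dots,F_j$ is determined by its asymptotic expansion and by $I_1,\dots,I_j$. We call $F_l$ a \emph{sum} of $f$. Sums, products, $d/dt$ and $\tau$ act on all these sheaves. By uniqueness, a sum of $f$ therefore satisfies every polynomial differential or difference equation over $\K_0$ that $f$ satisfies.

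\smallskip
\noindent\textbf{The Hukuhara--Turrittin theorem} (\cite[Thm.~19.1]{Wa}). \emph{Consider a linear differential system whose coefficients are holomorphic on a sector, with asymptotic expansions in $\F$. On any sufficiently narrow subsector, it has a fundamental matrix $H(t)e^{\mathcal Q(t)}$. Here $H^{\pm1}$ is moderate, and $\mathcal Q$ is diagonal with entries in $t^{-1/e}\C[t^{-1/e}]$ for some integer $e\ge1$.}

\smallskip
The idea of the next proof is as follows. A Stokes jump of order $p$ behaves like $e^{\omega x}$. The differential equation constrains $\omega$ algebraically, while the difference equation constrains $e^\omega$. The first constraint is also used in \cite[Thm.~2]{WZ}. For linear differential equations, a comparison of Stokes phenomena with a difference equation appears in \cite{SS}.

\begin{proposition}\label{prop:sum}
Let $f$ be $\tau$-algebraic, and D-algebraic over $\K_0$. After applying a suitable automorphism of $\C$ to the coefficients of $R$ and $f$, the following holds. There is a holomorphic function $F$ on a large sector, with asymptotic expansion $f$, that satisfies all the polynomial difference equations over $\K_0$ satisfied by $f$.
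\end{proposition}

\begin{proof}
We may assume that $f\in\C[[t]]$. Let $D=ct^{p+1}\,d/dt$. Choose non-zero polynomials $P$ and $Q$ over $\C[t]$, each of least total degree, with
\[
P(f,\tau f,\tau^2f,\dots)=0,\qquad Q(f,Df,D^2f,\dots)=0.
\]
Let $\hat b_j$ and $\hat c_i$ be the partial derivatives of $P$ and $Q$ at these points. By minimality, they are non-zero whenever the corresponding variable occurs. Divide each of the two families by the largest power of $t$ that divides it. We obtain two non-zero polynomials
\[
\chi(X)=\sum\hat b_j(0)X^j,\qquad\Xi(X)=\sum\hat c_i(0)X^i.
\]
This construction commutes with the automorphisms of $\C$.

\emph{Step 1: choice of the automorphism.} We arrange that
\begin{equation}\label{eq:nonres}
\chi(e^\omega)\neq0\quad\text{for every non-zero root $\omega$ of $\Xi$.}
\end{equation}
List the non-zero roots $\omega_i$ of $\Xi$ and the roots $\lambda_j$ of $\chi$ as the coordinates of one point. Let $\mathcal X$ be the Zariski closure of this point over $\Qb$. This irreducible variety has a $\Qb$-point at which no coordinate $\omega_i$ vanishes. At that point $e^{\omega_i}\ne\lambda_j$ for all $i,j$, by the Hermite--Lindemann theorem. These inequalities persist on a Euclidean neighborhood in $\mathcal X(\C)$. By Baire's theorem, this neighborhood contains a point that is generic over $\Qb$. Some automorphism of $\C$ maps our original point to it, and this gives \eqref{eq:nonres}.

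\emph{Step 2: two sums of $f$ whose difference $\delta$ lies in $\cA^{\le-p}$ are equal.} Subtracting the equations satisfied by the two sums gives
\begin{equation}\label{eq:two}
\sum b_j\tau^j\delta=0,\qquad\sum c_iD^i\delta=0.
\end{equation}
Here $b_j$ and $c_i$ are holomorphic and asymptotic to $\hat b_j$ and $\hat c_i$. They vanish identically when the corresponding variable does not occur.

Suppose that $\delta\neq0$. The second equation then has positive order. By the Hukuhara--Turrittin theorem, $(\delta,D\delta,\dots)^{\mathsf T}=He^{\mathcal Q}\xi$ for a constant vector $\xi\ne0$. Let $q_i$ be the diagonal entries of $\mathcal Q$. Pass to a narrow subsector on which the leading terms of the non-zero $q_i-q_j$, and of those $Dq_i$ that are unbounded, have non-vanishing real part. Among the $q_i$ with $\xi_i\neq0$, let $q$ be the one with the largest real part.

The function $g=e^{-q}\delta$ is moderate. It is not flat on any subsector. Otherwise all the $e^{-q}D^i\delta$ would be flat, and so would $e^{\mathcal Q-q}\xi$, which has a non-zero constant entry. Since $\delta\in\cA^{\le-p}$, it follows that the degree of $q$ in $1/t$ is at least $p$. We rule out both possibilities.

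If $\deg q>p$, then $\tau^jq-q=j\,Dq\,(1+o(1))$. In the equation $\sum b_je^{\tau^jq-q}\tau^jg=0$, either the first or the last non-zero coefficient dominates all the others by an exponential factor. So the corresponding $\tau^jg$ is flat, and $g$ is flat, a contradiction.

If $\deg q=p$, there is $\omega\neq0$ such that $Dq=\omega+O(|t|^{1/e})$ and $\tau^jq-q=j\omega+O(|t|^{1/e})$. Suppose that $g=O(|t|^a)$ on closed subsectors. By Cauchy's estimates, $D^ig$ for $i\ge1$ and $\tau^jg-g$ are $O(|t|^{a+p})$ on them. The equations \eqref{eq:two} then give
\[
\chi(e^\omega)\,g=O(|t|^{a+1/e}),\qquad\Xi(\omega)\,g=O(|t|^{a+1/e}).
\]
By \eqref{eq:nonres}, we get $g=O(|t|^{a+1/e})$. Iterating, we find that $g$ is flat, again a contradiction.

\emph{Step 3: gluing.} Let $J$ be the closed interval between an attracting direction and the next repelling one. Its length is $\pi/p$. Let $j$ be the number of levels smaller than $p$. Since $\pi/k_j>\pi/p$, we can choose $I_1\supset\dots\supset I_j$ with non-singular midpoints so that $J$ lies in the interior of $I_j$. If $j=0$, there is nothing to choose.

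Each direction of $J$ lies in the interior of $I_l$ for some allowed choice of the remaining intervals. All the resulting sums lift the same $F_j$. So they differ by elements of $\cA^{\le-k_{j+1}}\subset\cA^{\le-p}$. By Step 2, they glue to a function $F$ on a sector containing $J$.
\end{proof}

\subsection{The non-parabolic case}\label{ss:nonpar}

We use Malgrange's criterion \cite{Ma}. \emph{Let $Q(f,f',\dots,f^{(m)})=0$, where $Q$ is a polynomial over $\K$ and $(\partial_mQ)[f]\ne0$. If the operator $\sum(\partial_iQ)[f]\,(d/dt)^i$ is regular singular at $0$, then $f$ converges.}

\begin{proposition}\label{prop:nonpar}
Suppose that $R'(0)$ is not a root of unity; it may be zero. A $\tau$-algebraic series $f$ that is D-algebraic over $\K$ converges.
\end{proposition}

\begin{proof}
Let $E$ be the field generated over $\K$ by all the $\tau^jf^{(i)}$. Finitely many values of $i$ suffice, and each $f^{(i)}$ is $\tau$-algebraic. So $E$ has finite transcendence degree over $\K$. It is stable under $d/dt$ and $\tau$. The space $M=\Omega_{E/\K}\otimes_E\F$ of K\"ahler differentials is thus a finite-dimensional differential module, with $\nabla(dg)=d(g')$.

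The rule $dg\mapsto d(\tau g)$ defines a morphism of differential modules from the pull-back $R^*M$ to $M$. Since $\K$ is finite over $\tau(\K)$, a comparison of transcendence degrees shows that $E$ is algebraic over $\K\,\tau(E)$. So this morphism is onto, hence bijective.

Suppose that $M$ is irregular, and let $k>0$ be the largest degree of its exponential factors $q$. The exponential factors of $R^*M$ are the polar parts of the $q\circ R$. Write $R=\lambda t^d+\cdots$ with $\lambda\neq0$. Comparing degrees gives $d=1$. The finite set of leading coefficients of the factors of degree $k$ is then stable under multiplication by a determination of $\lambda^{-k}$. So $\lambda$ is a root of unity, which is excluded.

Hence $M$ is regular singular. Let $Q$ be an irreducible differential equation of $f$ over $\K$, of least order $m$. The elements $df,\dots,\nabla^{m-1}df$ are linearly independent, and $\sum(\partial_iQ)[f]\,\nabla^idf=0$. So the linearized operator defines a submodule of $M$, and is regular singular. Malgrange's criterion applies.
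\end{proof}

\section{Main results: strong differential transcendence in any order}\label{sec:main}

Klazar \cite{Kl} and Aschenbrenner and Bergweiler \cite{AB} compare a minimal differential equation with its transform under $\tau$. We apply this idea to the space of all relations at once.

\begin{proposition}\label{prop:descent}
Let $R$ be parabolic. The relations descend for each of the following sets:
\begin{enumerate}
\item[(i)] the $\tau$-finite series;
\item[(ii)] the $\tau$-rational series, if $R$ is not conjugate to a polynomial;
\item[(iii)] the $\tau$-algebraic series, if $R$ is a homography.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Finitely many monomials in $\tau$-finite series and their derivatives lie in a $\tau$-stable $\K_0$-space $M$ of finite dimension. It suffices to show that the $\G_p$-linear relations between the elements of a basis $Y$ of $M$ are spanned by relations over $\A$. The spans of the $\tau^j(M)$ decrease, hence stabilize, and $\tau$ is an automorphism of $\G_p$ and of $\A$. So, after applying a power of $\tau$, we may assume that $\tau Y=AY$ with $A\in\GL_n(\K_0)$.

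Let $u_1,\dots,u_k$ be a basis of the space of rows $u\in\G_p^n$ such that $uY=0$. The rows $\tau(u_i)A$ form another basis. So $v=u_1\wedge\dots\wedge u_k$ satisfies $\tau(v)=v\,(\wedge^kA)^{-1}$ in projective space. Normalize one coordinate of $v$ to be $1$. The other coordinates lie in $\G_p$ and are $\tau$-rational. They converge by Theorem~\ref{thm:gap}. They are then algebraic, by Proposition~\ref{prop:global}(b) if $\deg R\ge2$, and by Proposition~\ref{prop:homog} otherwise. The space of relations thus has Pl\"ucker coordinates in $\A$, so it is defined over $\A$.

(ii) and (iii) Any finite set of series in the class, together with finitely many of their derivatives, is contained in a finite tuple $Y$ of the following kind. In case (ii), the entries of $\tau Y$ lie in $\K_0(Y)$. In case (iii), they are algebraic over $\K_0(Y)$. Let $I$ be the ideal of polynomial relations of $Y$ over $\G_p$. It has a smallest field of definition $k_0\subset\G_p$, which is finitely generated \cite[Ch.~I, \S7]{We}. Put $k=\K_0k_0$. Then $k(Y)$ and $\G_p$ are linearly disjoint over $k$. We must show that $k\subset\A$.

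The ideal of $\tau Y$ is $\tau(I)$, and its smallest field of definition is $\tau(k_0)$. In case (ii), $k(\tau Y)\subset k(Y)$ is linearly disjoint from $\G_p$ over $k$. Hence $\tau(k_0)\subset k$, and $k$ is $\tau$-stable. A finite system of generators of $k$ over $\K_0$ therefore solves a rational system. It converges by Theorem~\ref{thm:gap}, and is algebraic by Proposition~\ref{prop:global}(a).

In case (iii), $\tau Y$ is algebraic over $k(Y)$, so it has the same transcendence degree over $\G_p$ as over $k$. Its locus over $\G_p$ is thus a union of geometric components of its locus over $k$. Hence $\tau(k_0)$ is algebraic over $k$, and the elements of $k$ are $\tau$-algebraic. They converge by Theorem~\ref{thm:gap}, and are algebraic by Proposition~\ref{prop:homog}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Optimality is Proposition~\ref{prop:sharp}, and the descent of relations is Proposition~\ref{prop:descent}. It remains to prove the dichotomy. Let $f$ be $\tau$-finite, or $\tau$-rational with $R$ not conjugate to a polynomial. Suppose that $f$ is D-algebraic over $\G_p$. By descent it is D-algebraic over $\A$, hence over $\K_0$.

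In the $\tau$-finite case, after replacing $f$ by some $\tau^jf$, we may assume that $a_0f+\dots+a_r\tau^rf=0$ with $a_0a_r\ne0$. In the $\tau$-rational case, $\tau^rf$ is a rational function of $t,f,\dots,\tau^{r-1}f$, whose denominator is a non-zero series. Our hypotheses and the desired conclusion are invariant under the automorphisms of $\C$. So, by Proposition~\ref{prop:sum}, we may assume that the same difference equation has a holomorphic solution $F$ on a large sector, with asymptotic expansion $f$.

Apply Proposition~\ref{prop:global} to $Y=(F,\tau F,\dots,\tau^{r-1}F)$, on a slightly smaller sector. We use case (b) or (c) for a linear equation, and case (a) otherwise. We find that $F$ is algebraic, and rational if $R$ is a homography. The same then holds for its expansion $f$. \qed

\paragraph{Proof of Theorem~\ref{thm:homog}.}
The first assertion is Proposition~\ref{prop:descent}(iii). It implies the second, since $\A$ is algebraic over $\K_0$. The last one follows from Theorem~\ref{thm:gap} and Proposition~\ref{prop:homog}. \qed

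\paragraph{Proof of Theorem~\ref{thm:all}.}
Let $f$ be $\tau$-finite and D-algebraic over $\K$. If $R'(0)$ is not a root of unity, $f$ converges by Proposition~\ref{prop:nonpar}. Otherwise $f$ is D-algebraic over $\G_p\supset\K$. It is then algebraic by Theorem~\ref{thm:main}, hence convergent. \qed

\end{document}
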